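\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{microtype}
\calclayout

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\bd}{\partial}
\newcommand{\cy}[1]{\bZ/{#1}}
\newcommand{\spinc}{$\mathrm{Spin}^c$}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Cyclic Actions on Seifert Homology Spheres]{Cyclic Actions on Seifert Homology Spheres Bounding Acyclic and Definite $4$-Manifolds}
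\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-free standard cyclic action on a Seifert fibred homology sphere other than $S^3$ has no locally linear extension to any acyclic topological $4$-manifold. For prime order, such an action is not smoothly equivariantly homology cobordant to any other standard action. We then use the equivariant index of the Dirac operator to obstruct smooth extensions, free or not, over rational homology balls and positive definite $4$-manifolds. For the spheres $\Sigma(a,b,abk+1)$ we obtain a necessary and sufficient condition, which shows that positive definite extensions occur for groups of every order.
\end{abstract}

\maketitle

\section{Introduction}

Anvari and Hambleton \cite[Theorem A]{AH21} state that the standard cyclic actions on a Brieskorn sphere $\Sigma(a,b,c)$ never extend smoothly over a contractible $4$-manifold. Their paper treats the non-free actions, and refers to \cite{AH16} for the free ones. Here we settle the non-free case for all Seifert fibred homology spheres, without assuming smoothness, and we examine how far the statement survives for more general bounding manifolds.

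\smallskip
Let $Y=\Sigma(a_1,\dots,a_n)$, where $n\ge3$ and the $a_i\ge2$ are pairwise coprime. Up to orientation, these are all the Seifert fibred homology spheres other than $S^3$. We orient $Y$ as the link of a singularity, and put $A=a_1\cdots a_n$. The \emph{standard} $\cy m$-action is the restriction of the Seifert circle action. It fails to be free exactly when some prime divides both $m$ and $A$.

\begin{thma}
A non-free standard cyclic action on $Y$ does not extend to a locally linear action on any compact acyclic topological $4$-manifold with boundary $Y$. More precisely, if a prime $p$ divides $A$, then the standard $\cy p$-action has no locally linear extension to a compact $\cy p$-acyclic topological $4$-manifold.
\end{thma}

Every $Y$ bounds a contractible topological manifold \cite{FQ}, so the theorem has content for every $Y$.

\begin{remark}
Baraglia and Hekmati \cite[Theorem 1.11]{BH} obtained the smooth version of Theorem A under the hypothesis that the rank of $HF_{red}(Y)$ exceeds $p$ times that of $HF_{red}(Y/(\cy p))$. Theorem A removes both this hypothesis and smoothness. Free standard actions sometimes do extend locally linearly \cite{KL,AH16}, and \cite[Remark 1.1]{AH21} anticipated the same for families of non-free actions and of $O(2)$-actions. There are no such families. The proof develops the observation in \cite[\S2]{AH21} that signatures of torus knots obstruct the involution on $\Sigma(2,b,c)$.
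\end{remark}

In the smooth category much more is true.

\begin{thmb}
Let $p$ be a prime.
\begin{enumerate}
\item Let $Y$ and $Y'$ be Seifert fibred homology spheres, with either orientation, and suppose that the standard $\cy p$-action on $Y$ is not free. If the standard actions extend smoothly over a $\cy p$-homology cobordism from $Y$ to $Y'$, then $Y$ and $Y'$ have the same multiplicities and the same orientation.
\item An equivariant connected sum of non-free standard $\cy p$-actions on canonically oriented Seifert fibred homology spheres, none of them $S^3$, does not extend smoothly to a $\cy p$-acyclic $4$-manifold.
\end{enumerate}
\end{thmb}

Part (ii) removes the rank hypothesis from \cite[Corollary 1.15]{BH}.

We next allow the action to be free. Let $W$ be a compact, connected, smooth, positive definite $4$-manifold with $b_1(W)=0$ and $\bd W=Y$. Rational homology balls are included. Call a smooth extension of the standard $\cy m$-action to $W$ \emph{admissible} if it preserves a \spinc-structure with $c_1^2=b_2(W)$. By Lemma \ref{lem:adm}, every smooth extension is admissible in each of the following situations:
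\begin{itemize}
\item $m$ is odd and $W$ is any rational homology ball;
\item $|H_1(W)|$ is prime to $m$, and either $m$ is odd or the action on $H_2(W;\bQ)$ is trivial.
\end{itemize}
The \emph{Casson--Harer spheres} are $\Sigma(r,rs-1,rs+1)$ with $r$ even and $s$ odd, and $\Sigma(r,rs\pm1,rs\pm2)$ with $r$ odd, all multiplicities being at least $2$. They bound smooth contractible manifolds \cite{CH}.

\begin{thmc}
The standard $\cy m$-action on $Y$, $m\geq 2$, has no admissible extension in each of the following cases:
\begin{enumerate}
\item $m\ge a_1\cdots a_{n-1}$, where $a_n$ is the largest multiplicity;
\item $Y$ is a Casson--Harer sphere;
\item $Y=\Sigma(a,b,c+2ab)$ bounds a smooth acyclic manifold, and $\Sigma(a,b,c)$ is a Casson--Harer sphere (with the multiplicities in any order).
\end{enumerate}
\end{thmc}

Case (iii) is the form taken by Stern's examples \cite{St}. For comparison, the explicit range for positive definite fillings in \cite[\S1.3]{BH} consists of homologically trivial extensions of free actions of prime order $p>A(n-2-\sum1/a_i)$. The results there on rational homology balls assume that $p$ does not divide $|H^2(W;\bZ)|$.

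One would like to delete the restriction on $m$ from (i). This is impossible, as the following complete answer for surgeries on torus knots shows.

\begin{thmd}
Let $a,b\ge2$ be coprime, and let $k\ge1$ and $m\ge2$. The standard $\cy m$-action on $\Sigma(a,b,abk+1)$ has an admissible extension if and only if
\begin{equation}\label{eq:cong}
\gcd(m,ab)=1,\quad\text{and}\quad a\equiv\pm1\ \text{ or }\ b\equiv\pm1\pmod m .
\end{equation}
In that case $W$ can be chosen simply connected, with $\cy m$ freely permuting an orthonormal basis of $H_2(W)$.
\end{thmd}

\begin{remark}
We do not decide whether \emph{every} free standard action fails to extend smoothly over an acyclic manifold. This is asserted for contractible manifolds and $n=3$ in \cite{AH16}, and in general in \cite[Corollary 1.7]{BH}. However, the examples in Section \ref{sec:torus} conflict with intermediate statements in \cite{AH21} and \cite{BH}, as we explain there. Our proofs use none of the non-extension results of these three papers.
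\end{remark}

Section \ref{sec:back} fixes notation. In Section \ref{sec:sig} we compute the signatures of a singular fibre, and we deduce Theorems A and B in Section \ref{sec:AB}. Section \ref{sec:index} derives an arithmetic obstruction from the equivariant form of Donaldson's theorem. It is applied in Sections \ref{sec:C} and \ref{sec:torus} to prove Theorems C and D.

\section{Background}\label{sec:back}

We regard $Y$ as the link of a complete intersection in $\bC^n$, with the circle acting by $t\cdot z_i=t^{A/a_i}z_i$. The singular fibre of order $a_i$ is $\{z_i=0\}$. The Seifert invariants are the integers $e$ and $0<\omega_i<a_i$ determined by
\begin{equation}\label{eq:seif}
e-\sum_i\frac{\omega_i}{a_i}=\frac1A .
\end{equation}
In particular $\omega_iA/a_i\equiv-1\pmod{a_i}$. The minimal good resolution $M$ is a negative definite star-shaped plumbing with boundary $Y$. Its central curve $E_0$ has square $-e$, and its legs are given by the continued fractions of the $a_i/\omega_i$. The circle acts holomorphically on $M$. It fixes $E_0$ pointwise, and acts on the normal bundle of $E_0$ by a faithful character (see \cite{Or}).

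\begin{theorem}[Issa--McCoy {\cite[Theorem 2]{IM}}]\label{thm:IM}
If $Y$ bounds a smooth positive definite $4$-manifold, then $e=1$.
\end{theorem}

Following N\'emethi \cite{Ne}, define for $j\in\bZ$
\[
\Delta(j)=1+ej-\sum_i\Big\lceil\frac{j\omega_i}{a_i}\Big\rceil,\qquad \tau(0)=0,\qquad\tau(j+1)-\tau(j)=\Delta(j).
\]
A \emph{minimum} of $\tau$ will mean an integer at which $\tau$ takes its least value. Let $S$ be the additive monoid generated by the $A/a_i$, and put $N=A(n-2-\sum1/a_i)$. Then $N\geq1$ unless $Y=\Sigma(2,3,5)$. The next lemma is well known (compare \cite{CK}).

\begin{lemma}\label{lem:delta}
We have $\Delta(N-j)=-\Delta(j)$ and $\tau(N+1-j)=\tau(j)$. Moreover, $\Delta(j)>0$ if and only if $j\in S$, and $\Delta(j)<0$ if and only if $N-j\in S$. If $n=3$ and $0\le j<A$, then $|\Delta(j)|\le1$.
\end{lemma}

\begin{proof}
There is a unique expression $j=dA+\sum r_iA/a_i$ with $0\le r_i<a_i$, and $j\in S$ exactly when $d\ge0$. Since $r_i\equiv-j\omega_i\pmod{a_i}$, we get $\Delta(j)=1+j/A-\sum r_i/a_i=1+d$. The corresponding expression for $N-j$ is $(-2-d)A+\sum(a_i-1-r_i)A/a_i$. Everything follows, using $N<A$ when $n=3$.
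\end{proof}

\section{Signatures of Singular Fibres}\label{sec:sig}

Let $K$ be a fibred knot in an oriented homology sphere, with closed fibre $F$ and monodromy $h$. Suppose that $h$ has finite order on $H^1(F;\bC)$. The hermitian form $i\int_F\alpha\wedge\bar\beta$ has an $h$-invariant splitting $H^+\oplus H^-$ into definite subspaces. Up to a universal factor $\pm i$, let $s_K(j)$ be the trace of $h^j$ on $H^+$ minus its trace on $H^-$. We choose the factor so that, for periodic $h$ with $h^j\ne1$, the $G$-signature theorem \cite{AS} reads
\[
s_K(j)=\sum_{x\in\Fix(h^j)}\cot(\theta_x/2),
\]
where $\theta_x$ is the rotation angle at $x$. The function $s_K$ is additive under connected sum. It does not depend on the orientation of $K$, since reversing $K$ replaces $(F,h)$ by $(-F,h^{-1})$.

The following is a form of Milnor's theorem \cite{Mi} on the concordance invariance of signatures.

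\begin{lemma}\label{lem:conc}
If two such knots $K\subset Y$ and $K'\subset Y'$ cobound a locally flat annulus in a topological rational homology cobordism, then $s_K=s_{K'}$.
\end{lemma}

\begin{proof}
The annulus has a normal bundle \cite[\S9.3]{FQ}. Its exterior is a rational homology cobordism between the knot exteriors, so the zero framings at the two ends correspond. Zero surgery along the annulus gives a rational homology cobordism $V$ between the mapping tori of $h$ and $h'$.

Choose a surjection $H_1(V)\to\bZ$ sending the meridian to an integer $c>0$. Let $\widetilde V$ be the associated infinite cyclic cover, with deck transformation $T$. Its boundary consists of $c$ copies of $F\times\bR$ and $c$ copies of $-F'\times\bR$, and $T^c$ acts on the cohomology of each copy by the monodromy.

The rational homology of $\widetilde V$ relative to the first $c$ copies is finitely generated over $\bQ[T^{\pm1}]$, and $T-1$ acts surjectively on it. It is therefore finite dimensional, and so is $H_*(\widetilde V;\bQ)$. By Milnor's duality theorem \cite[\S4]{Mi} (see \cite{Ka} for topological manifolds), the pair $(\widetilde V,\bd\widetilde V)$ satisfies $3$-dimensional Poincar\'e--Lefschetz duality over a field of characteristic zero. Hence the image of $H^1(\widetilde V;\bC)$ in $H^1(\bd\widetilde V;\bC)$ is a $T$-invariant Lagrangian. It projects isomorphically and equivariantly onto both $H^+$ and $H^-$. Thus $c\,s_K-c\,s_{K'}=0$.
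\end{proof}

Now let $K$ be the fibre of order $a_1$ in $\Sigma(a_1,\dots,a_n)$, and put $B=a_2\cdots a_n$. In this section and the next we also allow $a_1=1$, with $\omega_1=0$. We encode the opposite orientation by setting $\Sigma(-a_1,a_2,\dots,a_n)=-\Sigma(a_1,a_2,\dots,a_n)$, and then $A=a_1B$ is negative.

\begin{proposition}\label{prop:sig}
The function $s_K$ has period $B$, and for $0<j<B$
\begin{equation}\label{eq:sig}
s_K(j)=-\cot\frac{\pi ja_1}{B}+\sum_{\substack{i\ge2\\ (B/a_i)\,\mid\, j}}\frac{B}{a_i}\cot\frac{\pi j(A/a_i)}{B}.
\end{equation}
The sum has at most one term. In particular, $s_K(1)=-\cot(\pi a_1/B)\ne0$.
\end{proposition}

\begin{proof}
Both sides change sign with $a_1$, so assume $a_1>0$. The map $z_1/|z_1|$ fibres $Y-K$ over the circle, and is equivariant of weight $B$. The monodromy is therefore the action $h$ of $e^{2\pi i/B}$ on the page $\{z_1>0\}$.

Near $K$ there are coordinates $(z_1,y)\in D^2\times S^1$ in which the circle acts with weights $(B,a_1)$. An oriented coordinate on the orbit space is $z_1^{a_1}y^{-B}$. So $h$ rotates the disk which caps off the page through $-2\pi a_1/B$.

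For $i\ge2$, the singular fibre of order $a_i$ meets the page in $B/a_i$ points. These are fixed by $h^j$ exactly when $B/a_i$ divides $j$, and then $h^j$ rotates the normal coordinate $z_i$ through $2\pi j(A/a_i)/B$. There are no other fixed points, and \eqref{eq:sig} follows.

Any two of the numbers $B/a_i$ have least common multiple $B$, so at most one divides $j$. None divides $1$, since $n\ge3$. Finally, $B\ge6$ is prime to $a_1$, so $\cot(\pi a_1/B)\ne0$.
\end{proof}

\section{The Proof of Theorems A and B}\label{sec:AB}

\begin{proof}[Proof of Theorem A]
It is enough to prove the second statement. We may assume $p\mid a_1$, so that the fixed set in $Y$ is the fibre $K$ of order $a_1$. Suppose that the action extends locally linearly to a $\cy p$-acyclic manifold $W$. By Smith theory \cite[Chapter III]{Br}, the fixed set in $W$ is $\cy p$-acyclic. It is a compact locally flat submanifold with boundary $K$, and hence a disk.

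Since $W$ is also rationally acyclic, deleting a small ball centred on the disk gives a concordance from $K$ to the unknot, as in Lemma \ref{lem:conc}. Hence $s_K=0$, contrary to Proposition \ref{prop:sig}.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) The case where $Y$ or $Y'$ is $S^3$ reduces to Theorem A by capping off with a ball, so we exclude it. By Smith theory, the action on $Y'$ also has a fixed circle, and the fixed set in the cobordism is an annulus. Write $Y=\Sigma(a_1,\dots,a_n)$ and $Y'=\Sigma(a_1',\dots,a'_{n'})$, where the fixed circles $K$ and $K'$ have orders $|a_1|$ and $|a_1'|$, and the signs record the orientations. Lemma \ref{lem:conc} gives $s_K=s_{K'}$.

Evaluating at $j=1$, we find $a_1/B\equiv a_1'/B'\pmod 1$. So $B=B'$ and $a_1\equiv a_1'\pmod B$. The first terms in \eqref{eq:sig} then agree for all $j$, and hence so do the sums. The sum is non-zero exactly when $d=B/\gcd(j,B)$ is greater than $2$ and divides one of $a_2,\dots,a_n$. The multiplicities among $a_2,\dots,a_n$ which exceed $2$ are the maximal such $d$ under divisibility, and $B$ determines whether $2$ occurs as well. After reordering, $n=n'$ and $a_i=a_i'$ for $i\ge2$.

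It remains to show that $a_1=a_1'$. Suppose that $a_1<a_1'$. On the boundary of a neighbourhood of $K$, a regular fibre has class $B\mu+a_1\lambda$, where $\mu$ and $\lambda$ are the meridian and longitude. So $1/\ell$ surgery on $K$ gives $\Sigma(a_1-\ell B,a_2,\dots,a_n)$. (Such surgeries were used to study concordance of fibres in \cite{LT}.) Choose $\ell$ so that $\alpha=\ell B-a_1$ and $\alpha'=a_1'-\ell B$ are both positive. Surgery along the smooth annulus produces a smooth rational homology cobordism between
\[
-\Sigma(\alpha,a_2,\dots,a_n)\quad\text{and}\quad\Sigma(\alpha',a_2,\dots,a_n).
\]
By attaching plumbings, we see that each of $\Sigma(\alpha,a_2,\dots,a_n)$ and $\Sigma(\alpha',a_2,\dots,a_n)$ bounds a smooth positive definite manifold.

Let $e,\omega_i$ and $e',\omega_i'$ be their Seifert invariants, and put $\theta=\sum_{i\ge2}\omega_i/a_i$. Since $\alpha'\equiv-\alpha\pmod B$, we have $\omega_i'=a_i-\omega_i$ for $i\ge2$. By \eqref{eq:seif}, $0<e-\theta<1$, and likewise $0<e'-(n-1-\theta)<1$. Adding these gives $e+e'=n\ge3$, so we may assume $e\ge2$. The sphere $\Sigma(\alpha,a_2,\dots,a_n)$ then has at least three singular fibres, since otherwise
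\[
e\le(1-1/a_2)+(1-1/a_3)+1/(a_2a_3)<2.
\]
This contradicts Theorem \ref{thm:IM}.

(ii) Suppose that the action extends. Each summand then bounds a smooth positive definite manifold, so it has $e=1$. The fixed circle is the connected sum of singular fibres $K_\nu$, and $\sum_\nu s_{K_\nu}=0$ as in the proof of Theorem A.

We use the identity $\sum_{j=1}^{d-1}\cot(\pi jq/d)\sin(2\pi j/d)=d-2q^*$, where $qq^*\equiv1\pmod d$ and $0<q^*<d$. By \eqref{eq:seif}, the inverse of $a_1$ modulo $B$ is $B(e-\theta)$, where again $\theta=\sum_{i\ge2}\omega_i/a_i$. The inverse of $A/a_i$ modulo $a_i$ is $a_i-\omega_i$. Thus \eqref{eq:sig} gives, for a single fibre,
\[
\frac1B\sum_{j=1}^{B-1}s_K(j)\sin\frac{2\pi j}B=-\big(1-2(e-\theta)\big)-\sum_{i\ge2}\Big(1-\frac{2\omega_i}{a_i}\Big)=2e-n .
\]
Let $B$ be the largest of the periods $B_\nu$. The mean value of $s_{K_\nu}(j)\sin(2\pi j/B)$ over a common period is zero if $B_\nu<B$, and is $2-n_\nu<0$ if $B_\nu=B$. Hence $\sum_\nu s_{K_\nu}\neq0$, a contradiction.
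\end{proof}

\section{The Equivariant Dirac Index}\label{sec:index}

Let $G=\cy m$. If $W$ is positive definite with boundary $Y$ and $b_1(W)=0$, then $X=M\cup_Y(-W)$ is closed and negative definite, with $b_1(X)=0$. By Donaldson's theorem \cite{Do}, its intersection form is diagonalizable. The same is then true of the orthogonal summands $H^2(M)$ and $H^2(W)/\mathrm{torsion}$.

\begin{lemma}\label{lem:adm}
A smooth extension is admissible in each of the two situations listed in the Introduction.
\end{lemma}

\begin{proof}
Suppose that $W$ is a rational homology ball, and let $\mathfrak s$ be any \spinc-structure. The cocycle $g\mapsto g^*\mathfrak s-\mathfrak s$ has a class in $H^1(G;H^2(W))$, which vanishes exactly when there is an invariant structure. Twice this cocycle is the coboundary of $c_1(\mathfrak s)$. So the class vanishes for odd $m$.

In the second situation, $G$ permutes a suitable orthonormal basis of $H^2(W)/\mathrm{torsion}$, since no element of $G$ can send a vector of square $1$ to its negative. The sum of the basis vectors is an invariant characteristic vector of square $b_2(W)$. The \spinc-structures over it form a torsor for a group of order $|H_1(W)|$. This order is prime to $m$, so $G$ has a fixed point in the torsor.
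\end{proof}

For groups of prime order, the next result is due to Baraglia \cite{Ba21}. We recall the argument in the form we need.

\begin{theorem}\label{thm:don}
Let $G$ act smoothly on a closed negative definite $4$-manifold with $b_1=0$, and on a \spinc-structure over it. Then every character of $G$ has multiplicity at most $0$ in the index of the Dirac operator.
\end{theorem}

\begin{proof}
Use an invariant metric and an invariant reference connection with harmonic curvature. Finite dimensional approximation of the monopole map \cite{BF} gives an $S^1\times G$-equivariant map of representation spheres
\[
(V\oplus R)^+\to(V'\oplus R)^+ .
\]
Here $S^1$ acts by scalars on the complex representations $V$ and $V'$, and trivially on $R$, and $V-V'$ is the index. The map is the identity on $R^+$ because $b_1=b^+=0$.

For a character $\psi$, restrict to the fixed set of the subgroup $\{(\psi(g)^{-1},g)\}$. We obtain an $S^1$-map $(V_\psi\oplus R^G)^+\to(V'_\psi\oplus R^G)^+$ which is the identity on $(R^G)^+$. Hence the equivariant Euler class of $V_\psi$ divides that of $V'_\psi$, and $\dim V_\psi\le\dim V'_\psi$.
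\end{proof}

The following proposition is the source of all our obstructions from gauge theory. The vanishing of equivariant Dirac indices was used for closed definite manifolds by Baraglia \cite{Ba26}. An equivariant refinement of the lattice homology of Seifert spheres was developed by Kang, Park and Taniguchi \cite{KPT}. The non-equivariant part of the proof below is N\'emethi's use of Laufer's algorithm \cite{Ne}.

\begin{proposition}\label{prop:key}
Suppose that the standard $\cy m$-action on $Y$ has an admissible extension. Let $j_0$ be a minimum of $\tau$, and let $j_1>j_0$. Then all coefficients of
\[
\sum_{j_0\le j<j_1}\Delta(j)\,t^j\ \in\ \bZ[t]/(t^m-1)
\]
are non-negative. They all vanish if $j_1$ is also a minimum.
\end{proposition}

\begin{proof}
\emph{Step 1: the indices.} The group $G$ acts on $X=M\cup_Y(-W)$. Glue the canonical \spinc-structure of $M$ to the given invariant structure on $-W$. Since $G$ is cyclic and $b_1(X)=0$, the action lifts to the resulting structure $\mathfrak s$ (see \cite[\S3]{BH0}). After twisting by a character, the lift is the canonical one over $M$.

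Let $x=\sum x_vE_v$ be an integral cycle on the exceptional curves of $M$. The equivariant line bundle $\cO(-x)$ is canonically trivial away from these curves, so it extends over $X$. Let $I(x)\in R(G)$ be the Dirac index of $\mathfrak s\otimes\cO(-x)$. Write $\kappa$ for the canonical class of $M$, and put $\chi(x)=-(x\cdot x+\kappa\cdot x)/2$. Admissibility means that $-W$ contributes nothing to the dimension of the index, so
\begin{equation}\label{eq:dim}
\dim I(x)=\tfrac18\big((\kappa+2x)^2+b_2(M)\big)=\dim I(0)-\chi(x).
\end{equation}

The class $\cO(-x)-\cO(-x-E_v)$ in equivariant $K$-theory is the push-forward of $\cO(-x)|_{E_v}$. By the excision and multiplicative properties of the index,
\begin{equation}\label{eq:step}
I(x)-I(x+E_v)=H^0(E_v;\cO(-x))-H^1(E_v;\cO(-x)).
\end{equation}
The right side vanishes if $x\cdot E_v=1$. For $v=0$ it equals $(1-x\cdot E_0)\,t^{x_0}$, where $t$ is the character of $G$ on the conormal bundle of $E_0$. This character is faithful, so $R(G)=\bZ[t]/(t^m-1)$.

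\smallskip
\emph{Step 2: the legs.} Number the curves of the $i$th leg $E_1,\dots,E_q$, starting next to $E_0$, with $E_l^2=-b_l\le-2$. Define $n_0=a_i$, $n_1=\omega_i,\dots,n_q=1$, $n_{q+1}=0$ by $n_{l-1}+n_{l+1}=b_ln_l$. For $j\in\bZ$, let $x(j)$ be the cycle with $x_0=j$ and $x_l=\lceil x_{l-1}n_l/n_{l-1}\rceil$ along each leg. Note that $1-x(j)\cdot E_0=\Delta(j)$.

Call a cycle $x$ \emph{terminal} if $x\cdot E_v\le0$ for all $v\ne0$. The cycle $x(j)$ is terminal, because the inequalities $x_{l-1}\le x_ln_{l-1}/n_l$ and $x_{l+1}<x_ln_{l+1}/n_l+1$ give $x(j)\cdot E_l<1$ (here $x_{q+1}=0$). Conversely, the identity
\[
\sum_{l'\ge l}n_{l'}\,(x\cdot E_{l'})=n_lx_{l-1}-n_{l-1}x_l
\]
shows by induction on $l$ that every terminal cycle $x$ satisfies $x\ge x(x_0)$.

If $z\ge0$ is supported on the legs, then
\begin{equation}\label{eq:leg}
\chi(z)\ge z\cdot E_0\ge0 .
\end{equation}
Indeed, on a single leg
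\[
2\chi(z)=\sum(b_l-2)(z_l^2-z_l)+z_1^2+\sum_{l<q}(z_l-z_{l+1})^2+z_q^2\ \ge\ 2z_1 .
\]

Starting from any $x$, repeatedly add a curve $E_v$ with $v\neq0$ and $x\cdot E_v>0$. Each step changes $\chi$ by $1-x\cdot E_v\le0$. Since $\chi$ is proper, the process stops at a terminal cycle $x(x_0)+z$ with $z\geq 0$. From \eqref{eq:leg} and the formula $\chi(y+z)=\chi(y)+\chi(z)-y\cdot z$ we obtain
\begin{equation}\label{eq:min}
\chi(x)\ge\chi(x(x_0)).
\end{equation}

Now start the process at $x(j)+E_0\le x(j+1)$. If $x\le x(j+1)$ and the two have the same coefficient at $v\neq0$, then $x\cdot E_v\le0$. So the process stays below $x(j+1)$, and must end there. Writing $x(j+1)=x(j)+E_0+z$, we have
\[
\chi(x(j+1))-\chi(x(j)+E_0)=\chi(z)-z\cdot E_0-x(j)\cdot z\ge0 .
\]
Therefore $\chi$ never decreases, and $x\cdot E_v=1$ at every step. By \eqref{eq:step},
\begin{equation}\label{eq:rec}
I(x(j))-I(x(j+1))=\Delta(j)\,t^j .
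\end{equation}
In particular $\chi(x(j))=\tau(j)$, and $\min\chi=\min\tau$ by \eqref{eq:min}.

\smallskip
\emph{Step 3: vanishing.} The form of $M$ is diagonalizable, so the largest square of a characteristic vector is $-b_2(M)$. By \eqref{eq:dim}, $\dim I(x(j))=0$ for every minimum $j$ of $\tau$. Theorem \ref{thm:don} then forces $I(x(j))=0$. By \eqref{eq:rec}, the sum in the statement is $-I(x(j_1))$. Its coefficients are non-negative by Theorem \ref{thm:don}, and it is zero if $j_1$ is a minimum.
\end{proof}

\section{The Proof of Theorem C}\label{sec:C}

\begin{proof}[Proof of part \textup{(i)}]
Donaldson's theorem excludes $\Sigma(2,3,5)$, so $N\ge1$. By the symmetry of $\tau$, there is a minimum $j_0\le(N+1)/2\le N$. Put $C=A/a_n$, and let $j$ be the least integer with $j\ge j_0$ and $j\equiv N\pmod C$. Then $j\le N$, so $N-j\in S$ and $\Delta(j)<0$. If $m\ge C$, the integers $j_0,\dots,j$ are distinct modulo $m$. This contradicts Proposition \ref{prop:key} with $j_1=j+1$.
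\end{proof}

For the other two parts we use a criterion which does not involve $m$. For $Y=\Sigma(a,b,c)$, put
\[
\cD=\{2j-N: j\in S\}=\{xbc+yac+zab-abc:\ x,y,z\text{ odd and positive}\}.
\]
By Lemma \ref{lem:delta}, $0\notin\cD$. When $N\geq1$, let $D_+$ be the least positive element of $\cD$, and let $D_-$ be the greatest negative one.

\begin{lemma}\label{lem:bump}
Suppose that $\Sigma(a,b,c)$ bounds a smooth acyclic manifold and that $D_++D_-=-2$. Then no standard action of order $m\geq2$ has an admissible extension.
\end{lemma}

\begin{proof}
Let $w=\sum w_vE_v$ be the characteristic cycle with all $w_v\in\{0,1\}$. The invariant $\bar\mu=(-b_2(M)-w^2)/8$ vanishes for a Seifert homology sphere which bounds a smooth acyclic manifold \cite{Sa}. So $w^2=-b_2(M)$, and $x=(w-\kappa)/2$ minimizes $\chi$.

We compute the coefficient of $E_0$ in $\kappa$. The cycle $Z$ with coefficient $A$ at $E_0$ and coefficients $An_l/a_i$ along the legs satisfies $Z\cdot E_0=-1$ and $Z\cdot E_v=0$ for $v\ne0$. On each leg $\sum n_l(b_l-2)=a_i-\omega_i-1$, so
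\[
\kappa\cdot Z=A(e-2)+\sum_i(A/a_i)(a_i-\omega_i-1)=N+1.
\]
Thus $x_0=(N+1+w_0)/2=\lceil(N+1)/2\rceil$. By \eqref{eq:min}, this integer is a minimum of $\tau$.

Put $j_0=(N+D_+)/2\in S$. Then $N-(j_0+1)=(N+D_-)/2\in S$, so $\Delta(j_0)=1$ and $\Delta(j_0+1)=-1$. For $N/2\le j<j_0$, neither $j$ nor $N-j$ lies in $S$, and so $\Delta(j)=0$. Hence $j_0$ is a minimum. But $t^{j_0}-t^{j_0+1}$ has a negative coefficient modulo $t^m-1$, so Proposition \ref{prop:key} applies.
\end{proof}

\begin{proof}[Proof of parts \textup{(ii)} and \textup{(iii)}]
We check that $D_++D_-=-2$. For a Casson--Harer sphere take $a=r$. Given the element $D\in\cD$ with parameters $x,y,z$, put $u=r-x\le r-1$ and $v=y+z-us$. If $u\le0$, then $D\ge r(b+c)$, which exceeds the values of $D_+$ found below. So we assume $u>0$.

Let $(b,c)=(h-1,h+1)$, with $h=rs$, $r$ even and $s$ odd. Then $u$ and $v$ are odd, and
\[
D=u+r(hv+y-z),\qquad|y-z|\le us+v-2 .
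\]
If $v\ge1$, then $D\ge u(1-h)+r((h-1)v+2)\ge h+2r-1$, with equality for $u=r-1$, $v=1$, $y=1$. If $v\le-1$, then $D\le u(1+h)+r((h+1)v-2)\le-h-2r-1$, with equality for $u=r-1$, $v=-1$, $z=1$. The last choice is allowed because $(r-1)s\ge3$. Hence $D_++D_-=-2$.

Let $(b,c)=(rs+\epsilon,rs+2\epsilon)$, with $r$ odd and $\epsilon=\pm1$. Now $u$ and $v$ are even, and
\[
\epsilon D=b(r\epsilon v-2u)+ry=c(r\epsilon v-u)-rz .
\]
If $\epsilon v\ge2$, then $\epsilon D\ge2b+r$, with equality for $u=r-1$, $\epsilon v=2$, $y=1$. This choice is allowed because $c\geq2$ excludes $(r,s,\epsilon)=(3,1,-1)$. If $\epsilon v\le0$, then $\epsilon D\le-2c-r$, with equality for $u=2$, $v=0$, $z=1$. Hence $D_++D_-=2\epsilon(b-c)=-2$. This proves (ii).

For (iii), suppose that $(a,b,c)$ satisfies $D_++D_-=-2$. Since $\cD+2ab\subset\cD$, we have $D_+\le D_-+2ab$, and so $|D_\pm|\le ab+1$. Write the elements of $\cD$ as $zab-cH$, where $H=ab-xb-ya\ne0$. When $c$ is replaced by $c+2ab$, they become $(z-2H)ab-cH$. Elements with $H<0$ are at least $ab+c$ in either case. Among those with $H>0$, every old value still occurs, and every new value is at most $-ab-c$. Thus $D_\pm$ are unchanged.
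\end{proof}

\section{Surgeries on Torus Knots}\label{sec:torus}

Throughout this section $Y=\Sigma(a,b,c)$ with $c=abk+1$. It is the result of $-1/k$ surgery on the positive torus knot $T_{a,b}$, which is an orbit of the circle action $(t^az,t^bw)$ on $S^3$. The induced circle action on $Y$ is the Seifert action.

\begin{proof}[Proof of Theorem D: necessity]
Let $\Gamma$ be the monoid generated by $a$ and $b$. It omits $g=(a-1)(b-1)/2$ positive integers, and $\rho\in\Gamma$ if and only if $2g-1-\rho\notin\Gamma$. We have $S=\{abz+c\gamma:z\ge0,\ \gamma\in\Gamma\}$ and $N=c(2g-1)-ab$.

For $j=abq+\rho$ with $0\le\rho<ab$ and $0\le q<c$, write
\[
j=c\rho+ab(q-k\rho),\qquad N-j=c(2g-1-\rho)+ab(k\rho-q-1).
\]
Since $c\equiv1\pmod{ab}$, we see that $j\in S$ if and only if $\rho\in\Gamma$ and $k\rho\le q$. Likewise $N-j\in S$ if and only if $\rho\notin\Gamma$ and $k\rho>q$. Writing $[\ \cdot\ ]$ for the indicator of a condition, Lemma \ref{lem:delta} gives
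\[
\Delta(abq+\rho)=[\rho\in\Gamma]-[\rho\ge i],\qquad i=\lfloor q/k\rfloor+1 .
\]
For fixed $q$ these values are non-negative for $\rho<i$ and non-positive for $\rho\ge i$. So the least value of $\tau$ on $[abq,ab(q+1)]$ is taken at an endpoint. Also $\tau(ab(q+1))-\tau(abq)=\min(i,ab)-g$. Finally, $\Delta(j)\le0$ for $j<0$, and $\Delta(j)\ge0$ for $j\ge abc$. It follows that $abk(g-1)$ and $abk(g-1)+ab$ are both minima.

Apply Proposition \ref{prop:key} to these two minima. We find that $\sum_\rho([\rho\in\Gamma]-[\rho\ge g])t^\rho$ vanishes modulo $t^m-1$. After multiplying by $1-t$, this says that the Alexander polynomial of $T_{a,b}$ satisfies
\[
P(t)=\frac{(1-t)(1-t^{ab})}{(1-t^a)(1-t^b)}\equiv t^g\pmod{t^m-1}.
\]
Suppose that a prime divides both $m$ and $a$, and let $\zeta$ be a root of unity of that order. Then $|P(\zeta)|=b/|1+\zeta+\dots+\zeta^{b-1}|>1$, which is impossible. By symmetry, $\gcd(m,ab)=1$.

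In $\bZ[t]/(t^m-1)$ we now have
\[
1+t^{ab+1}-t-t^{ab}=t^g(1+t^{a+b}-t^a-t^b),
\]
with no cancellation on either side. The differences between the exponents of negative and of positive terms are $\pm1,\pm ab$ on the left, and $\pm a,\pm b$ on the right. So $a$ or $b$ is congruent to $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem D: sufficiency]
We may assume that $\gcd(a,m)=1$ and $b\equiv\epsilon\pmod m$, where $\epsilon=\pm1$. The group $G=\cy m$ acts freely on $\bC^*\times\bC$ by $(\zeta^az,\zeta^bw)$, and
\[
f\colon\bC^*\to\bC^*\times\bC,\qquad f(u)=(u^a,\,u^b+u^\epsilon)
\]
is an equivariant holomorphic immersion. If $f(\xi u)=f(u)$ with $\xi\ne1$, then $\xi^a=1$ and
\[
u^{b-\epsilon}=-(1-\xi^\epsilon)/(1-\xi^b).
\]
These equations have finitely many solutions, all simple. So the sheets of $f$ meet transversely and positively. After a small equivariant perturbation, there are only positive double points, and they lie in free orbits.

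Embed $\bC^*\times\bC$ in $\bR\times S^3$, preserving orientation and the action, by
\[
(z,w)\mapsto\Big(\log|z|,\ \frac{(z/|z|,\,w)}{\sqrt{1+|w|^2}}\Big).
\]
For large $|u|$ the term $u^b$ dominates, and the level curves of $f$ are equivariantly isotopic to $T_{a,b}$. For small $|u|$ they are equivariantly isotopic to the curve $(u^a,u^\epsilon)$. By shrinking the first coordinate, this curve is equivariantly isotopic to the unknot $U=\{z=0\}$. We thus obtain an invariant immersed annulus in $[0,1]\times S^3$ from $U$ to $T_{a,b}$, with only positive double points. Let $\delta$ be their number.

At each double point, take the connected sum with $\bC P^2$, doing so equivariantly. This is a complex blow-up in a chart which reverses orientation. In that chart exactly one of the two sheets has its complex orientation. So the sheets become disjoint, and meet the exceptional sphere with opposite signs (the usual device, as in \cite{CL}). The result is an invariant embedded annulus $R$ in $Z=([0,1]\times S^3)\,\#\,\delta\,\bC P^2$, having zero intersection with all of $H_2(Z)$. In particular, the zero framings at its ends correspond.

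Since $G$ acts freely on $Z$, the annulus has an equivariant product neighbourhood which is standard at both ends, and $G$ acts on the boundary tori by translations. Translations extend linearly over any Dehn filling, so we can perform $-1/k$ surgery along $R$ equivariantly. The outer boundary becomes $Y$ with its standard action. The inner boundary becomes $S^3$ with a linear action, and we cap it with a ball. Call the resulting manifold $W$.

The group $\pi_1(Z-R)$ is normally generated by a meridian, and it surjects onto $\pi_1(W)$. The meridian lies in the inner $3$-sphere, so $W$ is simply connected. Its Euler characteristic is $1+\delta$, so $b_2(W)=\delta$. Choose one exceptional class in each orbit, lift it to $H_2(Z-R)$, and take all translates. These give $\delta$ orthonormal classes in $H_2(W)$. They form a basis which is freely permuted by $G$, and their sum determines the required invariant \spinc-structure.
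\end{proof}

\begin{example}\label{ex:2511}
The standard $\cy3$-action on $\Sigma(2,5,10k+1)$ extends over a simply connected positive definite manifold for every $k\geq 1$. It is free for $k=1$, and non-free for $k=2$. So ``acyclic'' cannot be replaced by ``positive definite'' in Theorem A, even for smooth actions. For any $m\geq2$, taking $a=m+1$, $b=2m+1$ and $k$ divisible by $m$ gives infinitely many free examples of order $m$.
\end{example}

We finish by explaining why the earlier non-extension results were not used.

\begin{remark}
The proof in \cite{AH21} rests on Corollary 3.2 of that paper, whose proof refers to \cite[Theorem 4.4]{AH16}. The corollary says that a smooth homologically trivial $\cy p$-action on a homotopy $\#_n\overline{\bC P}^2$ cannot have a fixed $(-1)$-sphere which meets each of two disjoint, homologically non-trivial invariant spheres once.

This configuration does occur. Let $\cy p$, $p\geq5$, act on $S^4=\bC^2\cup\infty$ with weights $(2,3)$, and perform the three blow-ups which resolve the cusp $w^2=z^3$. The last is at a point with weights $(1,1)$. Its exceptional curve is therefore a fixed $(-1)$-sphere. It meets once each of the other two, which are disjoint invariant spheres of squares $-2$ and $-3$. Theorem A gives an independent proof of the main conclusion of \cite{AH21} for non-free actions.
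\end{remark}

\begin{remark}
Apply the equivariant Fr{\o}yshov inequality \cite[Theorem 5.3]{BH0} to the invariant \spinc-structure in Example \ref{ex:2511}. It gives $\delta^{(3)}_\infty(\Sigma(2,5,11))\le0$. On the other hand, \cite[Corollary 1.6]{BH} gives $\delta_\infty^{(3)}>\delta=0$ for this manifold, and that corollary is the input for the free case in \cite{BH}.

The discrepancy appears to come from \cite[Theorem 1.4]{BH}. As stated, it implies that $HF_{red}(Y/(\cy p),\mathfrak s_0)$ has the same rank for all $\mathfrak s_0$. But the quotient of $\Sigma(2,3,11)$ by $\cy5$ is $-5$ surgery on the right-handed trefoil, which has five \spinc-structures and total reduced rank one.
\end{remark}

The manifolds constructed for Theorem D have $b_2>0$, so they are not counterexamples to the statement for contractible manifolds. They do show that the following question cannot be answered by an obstruction which applies to all admissible extensions.

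\begin{question}
Suppose that \eqref{eq:cong} holds and that $m$ is prime to $abk+1$. Can the free standard $\cy m$-action on $\Sigma(a,b,abk+1)$ extend smoothly over an acyclic $4$-manifold? A test case is the $\cy3$-action on $\Sigma(2,5,41)$.
\end{question}

\end{document}
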